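\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\widetilde{\mathcal{C}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}

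\title{Freeness of fusion (semi)rings beyond noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two weak forms of freeness for fusion rules. We first consider rigid C*-tensor categories whose irreducible objects are indexed by words, the tensor product being concatenation up to unspecified shorter words. We classify them, assuming only that the generators $x$ for which $x\otimes\bar x$ has two summands are of Temperley--Lieb type. They are free products of representation categories of free orthogonal and unitary quantum groups with a generalized free wreath product. We then consider arbitrary partition quantum groups, with any colours, with crossings and in any dimension $N\geqslant 2$. We prove that the fusion semiring is free as soon as the fusion ring embeds into a free ring, which answers a question of S.~Raum for this class. For $N\geqslant 4$, this happens exactly when the category of partitions is noncrossing and block-stable.
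\end{abstract}

\maketitle

\section{Introduction}

Up to equivalence, the finite-dimensional representations of a compact quantum group $\G$ form a semiring $R^{+}(\G)$, which generates the fusion ring $R(\G)$. For a classical group, this ring is commutative. For the quantum groups $O_N^+$, $U_N^+$ and $S_N^+$, it follows a very different pattern, isolated by T.~Banica and R.~Vergnioux in \cite{BV}. The irreducible representations $u_w$ are indexed by the words on a set $S$, endowed with an involution and a partially defined product $\ast$, and
\begin{equation}\label{eq:BV}
u_w\otimes u_{w'}=\sum_{w=az,\ w'=\bar z b}u_{ab}+u_{a\ast b},
\end{equation}
where $a\ast b$ is obtained by multiplying the last letter of $a$ with the first letter of $b$. Such a semiring is called \emph{free}.

A.~Freslon proved in \cite{F14} that, for a category of two-coloured noncrossing partitions and $N\geqslant 4$, the fusion semiring is free if and only if the category is block-stable, if and only if there is no nontrivial one-dimensional representation. In \cite{F17}, he extended this to any set of colours and classified the free fusion semirings themselves. Conversely, the fusion rules of $O_N^+$, $U_N^+$ and $S_N^+$ are known to characterize the corresponding families of quantum groups \cite{B96,B97,Mr}.

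All these results take the exact formula \eqref{eq:BV} as the meaning of freeness. S.~Raum observed that it makes $R(\G)$ a free ring, and asked whether the converse holds \cite[Rem 3.3]{Ra}. We approach this question from two sides. The first one consists in keeping only the leading term of \eqref{eq:BV}.

\begin{de}\label{de:leading}
Let $\CC$ be a rigid C*-tensor category. Its fusion semiring is \emph{free to leading order} if there are a set $S$ with an involution and a bijection $w\mapsto u_w$ from the words on $S$ onto $\Irr(\CC)$, such that $u_\emptyset=\one$, $\bar u_w=u_{\bar w}$ and
\[
u_w\otimes u_{w'}=u_{ww'}\oplus\big(\text{a sum of objects } u_z \text{ with } |z|<|ww'|\big).
\]
A letter $x\in S$ is \emph{plain} if $u_x\otimes \bar u_x=\one\oplus u_{x\bar x}$. It is \emph{Temperley--Lieb} if the endomorphisms of the alternating products $u_x\otimes\bar u_x\otimes u_x\otimes\cdots$ are generated by the duality morphisms.
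\end{de}

Nothing is assumed here about the shorter words. Theorem \ref{thm:main} shows that, if the plain letters are Temperley--Lieb, they are given by a multivalued version of \eqref{eq:BV}, and it describes all the possible categories. These are built by free products from Temperley--Lieb categories and an \emph{arbitrary} rigid C*-2-category $\DD$. Free fusion semirings correspond to the case where all the irreducibles of $\DD$ are invertible, and the free wreath products of \cite{LT} to the case where $\DD$ is a representation category. The hypothesis on plain letters is necessary for the conclusion, and it is void if there is no plain letter.

On the other side, we answer Raum's question completely for partition quantum groups. Theorem \ref{thm:partitions} removes from the characterization of \cite{F14,F17} both the noncrossing assumption and the assumption $N\geqslant4$. It also shows that freeness of the semiring follows from a mere embedding of $R(\G)$ into a free ring.

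Two problems remain open. We do not know whether plain letters are automatically Temperley--Lieb, and we do not classify all the categories whose fusion ring is abstractly free.

The paper is organized as follows. Section \ref{sec:prelim} gathers the results that we quote, and Section \ref{sec:examples} constructs the categories appearing in the classification. In Section \ref{sec:units}, we show that the fusion operation on letters has units. The computation is a piece of skein theory, in the tradition of exchange relations \cite{BJ,La,Li} and trivalent categories \cite{MPS}. Section \ref{sec:classification} contains the classification; its last step is in the spirit of Ocneanu's triple point obstruction \cite{Ha}. Section \ref{sec:partitions}, which is independent of the three previous ones, treats partition quantum groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

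All tensor categories and 2-categories are rigid C*-categories with simple units, direct sums and subobjects. A 2-category may be disconnected, and the product maps $\BB(a,b)\times\BB(b,c)$ to $\BB(a,c)$. We identify objects with their classes in the fusion ring and write $ab$ for $a\otimes b$. We write $a\leqslant b$ if $a$ is a subobject of $b$, and $\langle a,b\rangle=\dim\Hom(a,b)$. The categorical trace and dimension are $\Tr$ and $d$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. We use Frobenius reciprocity freely, as well as the following facts.

\begin{enumerate}
\item[(a)] Let $A\in\CC$ contain $\one$ exactly once. A counital coassociative morphism $\Delta:A\to A\otimes A$ such that $\Delta^*\Delta$ is scalar makes $A$ a Q-system \cite{LR,BKLR}. Given a family $(A_e)_{e\in I}$ of such Q-systems, their bimodules form a 2-category $\CT$ with objects $\{\star\}\sqcup I$ and $\CT(\star,\star)=\CC$. It contains irreducibles $v_e\in\CT(\star,e)$ with $v_e\bar v_e=A_e$ (see \cite{BKLR,CHJP}).
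\item[(b)] For $\delta\geqslant2$, let $\TT_\delta$ be the Temperley--Lieb--Jones 2-category, with two objects and a generator of dimension $\delta$. Any 1-morphism $v$ of dimension $\delta$ is the image of this generator under a unitary 2-functor. Likewise, an irreducible object of dimension at least $2$ is the image of the fundamental representation under a unitary tensor functor from some $\Rep(O_F^+)$ if it is self-conjugate, and from some $\Rep(U_F^+)$ otherwise (see \cite{NT,Va}). If instead $d(v)<2$, then a Jones--Wenzl projection vanishes, so that $v\bar v$ satisfies a nonzero polynomial equation.
\item[(c)] A family of 2-categories with the same objects has a free product. Its irreducibles are the reduced words in the nontrivial irreducibles of the factors. Unitary 2-functors defined on the factors and agreeing on objects extend to it \cite[Thm A and Sec 3]{Va}. An object missing from a factor is added to it with trivial endomorphism category.
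\end{enumerate}

\subsection{Partition quantum groups}

Let $\PP$ be a category of partitions coloured by a set with involution, and let $N\geqslant2$. The associated quantum group $\G$ \cite{BS,F17} is generated by unitary representations $u^x$ on $\C^N$, one for each colour, with $u^{\bar x}=\overline{u^x}$. The intertwiners between their tensor products are spanned by the maps $T_p$ for $p\in\PP$. In particular, $\G$ contains $S_N$. The category $\PP$ is \emph{block-stable} if it contains all the blocks of its partitions.

\begin{thm}[{\cite[Sec 4]{F14}, \cite[Sec 5]{F17}}]\label{thm:freslon}
Assume that $\PP$ is noncrossing and that $N\geqslant4$. Then $R^+(\G)$ is free if and only if $\PP$ is block-stable, if and only if $\G$ has no nontrivial one-dimensional representation.
\end{thm}

We also need G.~Bergman's theorem \cite{Be}: in a free algebra over a field, the centralizer of a nonconstant element is a polynomial algebra in one variable.

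\section{A family of examples}\label{sec:examples}

The following construction extends the description of free wreath products given in \cite{LT,TW,Va}.

\begin{de}\label{de:model}
Consider a 2-category $\DD$ with set of objects $I$, numbers $\delta_e\geqslant2$ for $e\in I$, and a family of quantum groups of the form $O_F^+$ or $U_F^+$ with $F$ of size at least $2$. Add an object $\star$, and join it to each $e\in I$ by a copy of $\TT_{\delta_e}$ with generator $v_e$. Let $\BB$ be the free product of $\DD$, of these copies, and of the representation categories of the given quantum groups placed at $\star$. We call $\WW=\BB(\star,\star)$ a \emph{generalized free wreath category}.
\end{de}

Let $S_0$ be the set of the fundamental representations of the given quantum groups and of their conjugates. Let $S_1$ index the irreducibles $\alpha_x\in\DD(l(x),r(x))$ of $\DD$, the identity of $e$ being indexed by $e$, so that $I\subset S_1$. Set $S=S_0\sqcup S_1$. Define $N_{xy}^z$ by $\alpha_x\alpha_y=\sum_z N_{xy}^z\alpha_z$, and let it be $0$ if the product is undefined or if a letter is in $S_0$.

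Given a word $w$ on $S$, replace each $x\in S_1$ by $v_{l(x)}\alpha_x\bar v_{r(x)}$ and erase the identities $\alpha_e$. Then replace each maximal string of generators from the same factor by its highest component. The result is a reduced word, which we denote by $u_w$, and each reduced word from $\star$ to $\star$ is obtained exactly once.

If $w$ ends with $x\in S_1$, set $r(w)=r(x)$ and let $\gamma_w$ be the irreducible obtained by the same procedure after deleting the last $\bar v$. If $w$ also begins with a letter of $S_1$, let $\beta_w$ be obtained by deleting the first $v$ as well. Then $\gamma_{wx}=\gamma_{w\,l(x)}\alpha_x$, and the Clebsch--Gordan rule gives
\begin{equation}\label{eq:half}
\gamma_{wx}\bar v_{r(x)}=u_{wx}+[x\in I]\,u_w,\qquad u_wv_e=\gamma_{we}+[r(w)=e]\,\gamma_w,\qquad \gamma_w\leqslant v\beta_w ,
\end{equation}
where $v$ is the deleted generator.

\begin{prop}\label{prop:model}
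In $\WW$, we have for all letters $x,y$ and all words $w$
\begin{equation}\label{eq:rule}
u_{wx}\otimes u_y=u_{wxy}+\sum_{z\in S} N_{xy}^z\,u_{wz}+[y=\bar x]\,u_w .
\end{equation}
\end{prop}

\begin{proof}
For $y\in S_0$, this follows from the fusion rules of $O_F^+$ and $U_F^+$ \cite{B96,B97}. For $y\in S_1$, we have $v_{l(y)}\alpha_y\bar v_{r(y)}=u_y+[y\in I]\one$. By \eqref{eq:half}, the product of $u_{wx}$ with this object is $\big(\gamma_{wxy}+\sum_zN_{xy}^z\gamma_{wz}\big)\bar v_{r(y)}$. Apply \eqref{eq:half} again, noticing that $\alpha_x\alpha_y$ contains an identity only if $y=\bar x$, and then exactly once.
\end{proof}

\section{The fusion operation}\label{sec:units}

In this section and the next one, $R^+(\CC)$ is free to leading order. By triangularity, the fusion ring $R$ of $\CC$ is then the free ring on $S$. We write $x$ for $u_x$, and we define $x\ast y=\sum_zN_{xy}^z\,z$ by
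\[
x\otimes y=[y=\bar x]\,\one+x\ast y+u_{xy}.
\]
Let $q_0,q_1,q_2$ be the projections onto these three terms. Let $S_0$ be the set of plain letters and set $S_1=S\setminus S_0$. The equality $\langle xy,xy\rangle=\langle\bar xx,y\bar y\rangle$ shows that $S_0$ is stable under conjugation, and that $x\ast y=0$ if $x$ or $y$ is plain.

\subsection{Trees}

A \emph{vertex} is an element of some $V_{xy}^t=\Hom(t,x\otimes y)$, where $t,x,y$ are letters. A \emph{cup} is a morphism $\one\to x\otimes\bar x$. A \emph{tree} is a linear combination of composites of vertices following a given bracketing. In $\Hom(t,xyz)$, we denote by $\sL$ the span of the trees $(g\otimes1)h$ and by $\sR$ the span of the trees $(1\otimes g)h$. We also set
\[
D'=\Hom(\one,xy)\otimes\Hom(t,z),\qquad D''=\Hom(t,x)\otimes\Hom(\one,yz).
\]

\begin{lem}\label{lem:four}
We have $\Hom(t,xyz)=\sL\oplus D'\oplus D''=\sR\oplus D'\oplus D''$.
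\end{lem}

\begin{proof}
The ranges of $q_0\otimes1$ and $q_1\otimes1$ in this space are $D'$ and $\sL$. The range of $q_2\otimes1$ is isomorphic to $\Hom(t\bar z,u_{xy})$, so it has the same dimension as $D''$. Moreover, $q_2\otimes 1$ is injective on $D''$, since $(q_2\otimes1)(1\otimes c)$ is a rotation of $q_2$ for any nonzero cup $c$. The second equality is symmetric.
\end{proof}

Thus every $T\in\sL$ can be written uniquely as
\begin{equation}\label{eq:move}
T=\Theta(T)+\lambda(T)+\rho(T),\qquad \Theta(T)\in\sR,\quad\lambda(T)\in D',\quad\rho(T)\in D'',
\end{equation}
and $\Theta:\sL\to\sR$ is bijective. In particular, $\ast$ is associative. We call an application of \eqref{eq:move}, in either direction, a \emph{move}.

Consider now $\Hom(t,abcd)$. Rotating $t$, we identify it with a space $\Hom(\one,x_1\cdots x_5)$. For $i$ modulo $5$, let $D_i$ be the span of the diagrams in which $x_i$ and $x_{i+1}$ are joined by a cup and the three other letters by a vertex. The spaces of trees for the five bracketings of $abcd$ correspond to the five triangulations of a pentagon.

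\begin{lem}\label{lem:five}
For each bracketing, the space of trees and $D_1,\dots,D_5$ are in direct sum.
\end{lem}

\begin{proof}
By Lemma \ref{lem:four}, neither the sum of these spaces nor the dimension of the space of trees depends on the bracketing. We may therefore rotate the letters as we wish, and use the trees in which $x_1x_2$ and $x_4x_5$ are bracketed.

Let $E_{ij}$ be the range of $q_i\otimes1\otimes q_j$. The trees form $E_{11}$, while $D_1=E_{01}$ and $D_4=E_{10}$. The space $D_2$ lies in $\bigoplus_iE_{i1}$ and projects injectively to $E_{21}$, as in the previous proof. Similarly, $D_3$ lies in $\bigoplus_jE_{1j}$ and projects injectively to $E_{12}$. It is thus enough to prove that $D_5$ projects injectively to $E_{22}$.

If some $D_i$ is zero, we conclude after a rotation. Otherwise $x_{i+1}=\bar x_i$ for all $i$, so all five letters equal a self-conjugate letter $x$. We must then show that $(q_2\otimes1)(1\otimes g)q_2\neq0$ for every isometry $g\in V_{xx}^x$.

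Assume the contrary. Then $(1\otimes g)q_2$ has its range in $(x\ast x)\otimes x$. Since $u_{xx}\leqslant sx$ forces $s=x$, there is an isometry $h\in V_{xx}^x$ with $(1\otimes g)q_2=(h\otimes1)q_2$. Set $H=(h^*\otimes1)(1\otimes g)$, so that $Hq_2=q_2$. Taking the partial trace on the first leg gives $\Tr(H^*H)=d(x)$. It also gives $\Tr(H)=0$, because $\Hom(x,\one)=0$. Hence $H\neq q_2$, and therefore $d(u_{xx})<d(x)$.

Let $p_k\in\End(x^{\otimes k})$ be the projection onto $u_{x^k}$. The projection $p_{k+1}$ is dominated by $p_k\otimes1$ and by $1\otimes q_2$, so
\[
d(u_{x^{k+1}})\leqslant\Tr\big((p_k\otimes1)(1\otimes q_2)\big)=d(u_{x^k})\,\frac{d(u_{xx})}{d(x)}.
\]
The dimensions $d(u_{x^k})$ thus tend to $0$, which is absurd.
\end{proof}

\subsection{Units}

Fix letters $x$ and $e$, a vertex $k\in V_{x\bar x}^e$ and a nonzero cup $c_x:\one\to x\otimes\bar x$. We define linear maps $\varphi:V_{ez}^t\to\Hom(t,z)$ and $\psi:V_{ze}^t\to\Hom(t,z)$, for all letters $z$ and $t$, by
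\[
\lambda\big((k\otimes1)h\big)=c_x\otimes\varphi(h),\qquad \rho\big(\Theta^{-1}((1\otimes k)h)\big)=-\psi(h)\otimes c_x .
\]
Let $T$ be a tree in $\sL$ or $\sR$ whose $i$-th output is $e$. We delete this output by applying $\varphi$ or $\psi$ to the vertex which carries it, according as it is the left or the right output of that vertex. This gives a vertex $\partial_iT$. For instance, $\partial_1((g\otimes1)h)=(\varphi(g)\otimes1)h$ and $\partial_1((1\otimes g)h)=g\,\varphi(h)$.

\begin{lem}\label{lem:deletion}
We have $\partial_i\Theta(T)=\partial_iT$ for all $T\in\sL$ whose $i$-th output is $e$.
\end{lem}

\begin{proof}
Attach $k$ to the $i$-th output of $T$ and of $\Theta(T)$. This gives trees $T'$ and $T''$ for the two bracketings in which the new outputs $x$ and $\bar x$ are bracketed together. Let $D$ be the space $D_j$ in which these two outputs are joined by a cup.

Among the five moves around the pentagon, only two produce a term in $D$, namely those which undo the bracket of $x\bar x$ in $T'$ and in $T''$. By the definition of $\varphi$ and $\psi$, these terms are $\partial_iT$ and $\partial_i\Theta(T)$, with $c_x$ inserted. The move from $T'$ to $T''$ produces no term in $D$. Rewriting both $T'$ and $T''$ in the bracketing opposite to that move, we conclude by Lemma \ref{lem:five}.
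\end{proof}

A letter $e$ is a \emph{unit} if $e\ast e=e$ and if $e\ast z$ and $z\ast e$ belong to $\{0,z\}$ for all $z\in S$. Let $I$ be the set of units. If $e\in I$, then $e\leqslant e\ast\bar e$ by Frobenius reciprocity, so $\bar e=e$. Distinct units satisfy $e\ast f=0$.

\begin{lem}\label{lem:unit}
If $\varphi$ or $\psi$ is nonzero, then $e$ is a unit, and $\varphi=\psi\neq0$ on $V_{ee}^e$.
\end{lem}

\begin{proof}
By symmetry, assume that $\varphi(h_0)=1$ for some $h_0\in V_{ez}^z$. Consider trees with outputs $(e,e,z)$. On $\sR$, both $\varphi\partial_1$ and $\varphi\partial_2$ send $(1\otimes g)h$ to $\varphi(g)\varphi(h)$. By Lemma \ref{lem:deletion}, they also agree on $\sL$. Applying this to $(g\otimes1)h_0$ shows that $\varphi=\psi$ on $V_{ee}^e$.

Hence $\partial_1=\partial_2$ on $\sL$, and therefore on $\sR$. Applying this to $(1\otimes h_0)h$ gives $h=h_0\varphi(h)$ for all $h\in V_{ez}^t$. Thus $e\ast z=z$. Moreover $\partial_1\neq0$, so computing on $\sL$ shows that $\varphi(g)=\psi(g)=1$ for some $g\in V_{ee}^e$.

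Let now $0\neq h\in V_{ez'}^t$. Then $\partial_2((g\otimes1)h)=h\neq0$, so computing on $\sR$ shows that $\varphi\neq0$ on $V_{ez'}^{z'}$. By the above, $e\ast z'=z'$. This applies in particular to $z'=e$. Since $\psi\neq0$, the symmetric argument handles $z'\ast e$.
\end{proof}

\begin{prop}\label{prop:units}
For each $x\in S_1$, there are unique units $l(x)$ and $r(x)$ such that $l(x)\ast x=x=x\ast r(x)$. Moreover, $\one\oplus e$ is a Q-system for each $e\in I$.
\end{prop}

\begin{proof}
In $\Hom(x,x\bar xx)$, the element $1\otimes c_{\bar x}$ is orthogonal to $\sR$. It is not orthogonal to $\sL$, because its projection on $\sL$ is a rotation of $q_1\neq0$. Hence $\sL\neq\sR$, so $\lambda$ or $\rho$ is nonzero. By Lemma \ref{lem:unit}, $x$ has a unit on at least one side.

By conjugation, we may assume that it has one on the left. Take a letter $y\leqslant\bar x\ast x$. Then $x\ast y\neq0$, so $y\in S_1$. Replacing $y$ by $\bar y$ if necessary, we find a unit $f$ with $y\ast f=y$. Then $\bar x\ast(x\ast f)\neq0$, so $x\ast f=x$. Uniqueness follows from associativity.

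Let $e\in I$ and write $V_{ee}^e=\C g$. The first paragraph, applied to $x=e$, shows that $\varphi=\psi\neq0$ on $V_{ee}^e$ for the choice $k=g$. Lemma \ref{lem:deletion} then forces $\Theta((g\otimes1)g)=(1\otimes g)g$. With $c=-\varphi(g)c_e\neq0$, Equation \eqref{eq:move} becomes
\[
(g\otimes1)g+c\otimes1=(1\otimes g)g+1\otimes c .
\]
Use this to go both ways around the pentagon in $\Hom(e,e^{\otimes4})$. The terms in which the last strand goes through are $-(1\otimes g)c\otimes1$ and $-(g\otimes1)c\otimes1$. By Lemma \ref{lem:five}, $(g\otimes1)c=(1\otimes g)c$.

On $A=\one\oplus e$, define $\Delta$ to be $1+c$ on $\one$, and to be the sum of $g$ and of the two identifications $e\cong\one\otimes e$ and $e\cong e\otimes\one$ on $e$. It is counital, and the two equations above say that it is coassociative. They are preserved if $(g,c)$ is replaced by $(sg,s^2c)$. The eigenvalues of $\Delta^*\Delta$ are then $1+s^4\|c\|^2$ and $2+s^2\|g\|^2$, and they coincide for some $s>0$. We conclude by (a).
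\end{proof}

\section{Classification}\label{sec:classification}

\subsection{Cutting letters in two}

Let $\CT$ be the 2-category associated to the Q-systems $\one\oplus e$, $e\in I$. For $z\in S$, we set $\hat z=z+[z\in I]\one$, so that $v_e\bar v_e=\hat e$. We also set $t_e=\bar v_ev_e-1$, so that $v_et_e=ev_e$. For $e,f\in I$, the \emph{image} of $\beta\in\CT(e,f)$ is the object $v_e\beta\bar v_f$ of $\CC$.

\begin{lem}\label{lem:alpha}
For each $z\in S_1$, there is an irreducible $\alpha_z\in\CT(l(z),r(z))$ with image $\hat z$. If the image of any other irreducible contains $\one$ or a letter, then it contains some $u_{ab}$ where $a,b$ are letters and one of them is a unit.
\end{lem}

\begin{proof}
Let $z\in S$ and $e\in I$. We have $\langle\bar v_ez,\bar v_ez\rangle=\langle z,\hat ez\rangle$. If $e\ast z=0$, then $\bar v_ez$ is irreducible and $u_{ez}\leqslant v_e\bar v_ez$.

If $e\ast z=z$, then $\bar v_ez$ is a sum of two irreducibles $y_z$ and $y'_z$. Both $v_ey_z$ and $v_ey'_z$ contain $z$, and their sum is $\hat z+z+u_{ez}$. We can thus assume that $v_ey_z=\hat z$ and $v_ey'_z=z+u_{ez}$, taking $y_z=\bar v_e$ if $z=e$.

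In this second case, we claim that $\langle y_z,y_zf\rangle=[z\ast f=z]$ for all $f\in I$. For $z=e$, the left-hand side is $\langle\hat e,f\rangle$. Otherwise, $\langle y_z+y'_z,y_zf\rangle=\langle z,zf\rangle$, and $y'_z$ is not contained in $y_zf$ because $u_{ez}$ is not contained in $zf$.

Consequently $y_zv_f$, whose image is $\hat z\hat f$, is irreducible if $z\ast f=0$ and has two irreducible summands if $z\ast f=z$. In the latter case, one of them, $\alpha_z$, has image $\hat z$. Indeed, for $z=e$ it is the identity, and for $z\neq e$ both images contain $z$ and add up to $2z+u_{zf}$. In all cases, a summand of $y_zv_f$ other than $\alpha_z$ has $u_{zf}$ in its image.

Let now $\beta\in\CT(e,f)$ be irreducible. If its image contains $\one$, then $\bar v_e\leqslant\beta\bar v_f$, so it contains $e$. If it contains a letter $z$, then $\beta\bar v_f$ and $\bar v_ez$ have a common irreducible summand $y$. Either $u_{ez}\leqslant v_ey$, or $y=y_z$ and $\beta\leqslant y_zv_f$. The result follows.
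\end{proof}

\begin{lem}\label{lem:D}
We have $\bar\alpha_x=\alpha_{\bar x}$, and $\alpha_x\alpha_y=\sum_zN_{xy}^z\alpha_z$ whenever $r(x)=l(y)$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:alpha}. For the second one, we may assume that $x$ and $y$ are not units. Set $f=r(x)$. The image of $\alpha_x(1+t_f)\alpha_y$ is $xy=u_{xy}+\sum_zN_{xy}^z\hat z$. By Lemma \ref{lem:alpha},
\[
\alpha_x\alpha_y+\alpha_xt_f\alpha_y=\gamma+\sum_zN_{xy}^z\alpha_z
\]
with $\gamma$ irreducible. It is thus enough to prove that $\alpha_xt_f\alpha_y$, which is nonzero, contains no $\alpha_z$.

Since $y$ is irreducible, so is $v_f\alpha_y$, and hence $\langle t_f\alpha_y,\alpha_y\rangle=0$. The image of $t_f\alpha_y$ is $fy=y+u_{fy}$, so Lemma \ref{lem:alpha} shows that $t_f\alpha_y$ is irreducible. If $\alpha_z\leqslant\alpha_xt_f\alpha_y$, we therefore get $t_f\alpha_y\leqslant\bar\alpha_x\alpha_z$. Taking images gives $u_{fy}\leqslant\bar x\hat z$, which is impossible since $\bar x\neq f$.
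\end{proof}

The objects $\alpha_x$ are thus the irreducibles of a full sub-2-category $\DD$ of $\CT$, with set of objects $I$. Since $R$ is a free ring, (b) shows that the $v_e$ and the plain letters have dimension at least $2$. Consider the 2-category $\BB$ of Definition \ref{de:model}, built from $\DD$, from $\delta_e=d(v_e)$, and from one quantum group for each pair $\{x,\bar x\}$ of plain letters. By (b) and (c), there is a unitary 2-functor
\[
\Psi:\BB\to\CT
\]
which sends the letters of $\WW$ to those of $\CC$. It identifies the two fusion rings. We denote by $m_w$ the image under $\Psi$ of the irreducible of $\WW$ indexed by $w$, and we keep the notations $\gamma_w$ and $\beta_w$ for their images. Equations \eqref{eq:half} and \eqref{eq:rule} hold in $\CT$ with $m_w$ in place of $u_w$.

Let $\pi(w)\in R$ be the product of the letters of $w$, and let $R_k$ be the span of the $\pi(w)$ with $|w|\leqslant k$. By \eqref{eq:rule}, modulo $R_{|w|-2}$,
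\begin{equation}\label{eq:expansion}
m_w\equiv\pi(w)-\sum_j\pi\big(w_1\cdots(w_j\ast w_{j+1})\cdots w_{|w|}\big).
\end{equation}
In particular $m_w=u_w+z_w$, where $z_w$ is a direct sum of objects indexed by shorter words. Moreover, $z_w=0$ for $|w|\leqslant2$.

\subsection{The lower order terms}

We now assume that the plain letters are Temperley--Lieb, and prove that all the $z_w$ vanish. Assume the contrary, and let $n\geqslant2$ be the largest integer such that $z_w=0$ whenever $|w|\leqslant n$.

Let $\sigma:R\to\mathbb Z$ be the multiplicity of $\one$ computed in $\CC$, minus the one computed in $\WW$. This is a trace, and $\sigma(m_w\bar m_{w'})=\langle m_w,m_{w'}\rangle-[w=w']$. It vanishes on $R_{2n}$, which is spanned by the $m_w\bar m_{w'}$ with $|w|,|w'|\leqslant n$. For a word $c$ of length $2n+1$, set $\mu(c)=\sigma(\pi(c))$. If $|w|=|w'|=n+1$, it follows that
\begin{equation}\label{eq:mu}
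z_w=\sum_{|b|=n}\mu(w\bar b)\,u_b\qquad\text{and}\qquad\sigma(m_w\bar m_{w'})=\langle z_w,z_{w'}\rangle .
\end{equation}
The function $\mu$ is thus nonnegative, nonzero and invariant under cyclic permutations. We call \emph{relator} a cyclic word $c$ with $\mu(c)>0$.

\begin{lem}\label{lem:noplain}
No relator contains a plain letter.
\end{lem}

\begin{proof}
Let $x$ be a plain letter occurring in a relator. Let $s$ be an alternating word in $x$ and $\bar x$ of maximal length $k$ among those occurring in relators. If $k\geqslant n+1$, then $m_w$ is reducible for an alternating word $w$. This is impossible, since $m_w$ is the range of a Jones--Wenzl projection and $x$ and $\bar x$ are Temperley--Lieb.

Hence $k\leqslant n$, and there is a word $w$ of length $n+1$, ending with $s$, such that $z_w\neq0$. The cyclic word $w\bar w$ contains the alternating word $s\bar s$, of length $2k$. So do all the words obtained from it by fusing two neighbouring letters, since plain letters do not fuse. None of them is a relator. By \eqref{eq:expansion} and \eqref{eq:mu}, every cyclic permutation $w'\bar w''$ of $w\bar w$ with $|w'|=|w''|$ satisfies
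\[
\langle z_{w'},z_{w''}\rangle=\sigma(\pi(w\bar w))=\langle z_w,z_w\rangle>0 .
\]
Permuting by one letter, we obtain a word $w'$ with $z_{w'}\neq0$ which ends with an alternating word of length $k+1$. This contradicts maximality.
\end{proof}

We need to extend the vanishing of $\sigma$ to $\CT$. Consider products of objects $v_e$ and $\bar v_e$, of objects of $\DD$ and of plain letters. Define the \emph{level} of such a product by giving these factors the weights $1$, $0$ and $2$ respectively. A closed product of level $2k>0$ is, up to a cyclic permutation, an element of $R_k$. Since $\DD$ is full in both $\BB$ and $\CT$, the functor $\Psi$ therefore preserves $\langle a,b\rangle$ whenever the levels of $a$ and $b$ add up to at most $4n$. Note that $\gamma_w$ and $\beta_w$ are integer combinations of products of level at most $2|w|-1$ and $2|w|-2$ respectively. In particular, $\beta_w$ is irreducible in $\CT$ when $|w|=n+1$.

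Let $w=w'y$ have length $n+1$, with $y\in S_1$, and set $e=r(y)$. By \eqref{eq:half},
\[
\gamma_w\bar v_e=u_w+z_w+[y=e]\,u_{w'} .
\]
Write $\gamma_w=Y_w+Z_w$, where $Y_w$ is the irreducible summand such that $u_w\leqslant Y_w\bar v_e$. If $|b|=n$ and $u_b\leqslant Y_w\bar v_e$, then $Y_w\leqslant u_bv_e$, so $u_w\leqslant u_b\hat e$. This forces $w=be$, and the multiplicity to be one. Conversely, if $w=w'e$, then $Y_w\leqslant u_{w'}v_e$. We have proved that
\begin{equation}\label{eq:Z}
Z_w\bar v_e=z_w .
\end{equation}

\begin{lem}\label{lem:shift}
All the letters of a relator are units. If $x,y$ are letters, $|a|=n-1$ and $z_{xay}\neq0$, then $z_{xay}\leqslant z_{ayy}$ and $z_{xay}\leqslant z_{xxa}$.
\end{lem}

\begin{proof}
Let $w=xay$ satisfy $z_w\neq0$. By Lemma \ref{lem:noplain}, we can set $f=l(x)$ and $e=r(y)$. Let $Z$ be an irreducible summand of $Z_w$, with multiplicity $\kappa$. By \eqref{eq:Z}, $W=Z\bar v_e$ only contains words of length $n$.

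Since $\gamma_w\leqslant v_f\beta_w$ and $\beta_w$ is irreducible, we have $\kappa\beta_w\leqslant\bar v_fZ$. Taking images gives $\kappa u_w\leqslant\hat fW$. But the words of length $n+1$ in $\hat fW$ are the $fb$, with the multiplicity of $u_b$ in $W$. Thus $x=f$ is a unit and $\kappa u_{ay}\leqslant W$, that is,
\[
\kappa Z\leqslant u_{ay}v_e=Y_{aye}+Z_{aye}+\gamma_{ay}.
\]
We have $Z\neq Y_{aye}$, because $W$ contains no word of length $n+1$. We also have $\langle\gamma_w,\gamma_{ay}\rangle=0$, because the levels add up to at most $4n$. Hence $Z_w\leqslant Z_{aye}$, and $z_w\leqslant z_{aye}$ by \eqref{eq:Z}.

Any letter of a relator can play the role of $x$, so all of them are units, and $e=y$. The last inequality follows by conjugation.
\end{proof}

\begin{lem}\label{lem:constant}
Every relator is a power of a single unit.
\end{lem}

\begin{proof}
By Lemma \ref{lem:shift}, a relator remains a relator if we double one of its letters and delete the letter lying $n$ places to its left, or to its right. Suppose that a relator contains a unit $f$ and other letters. Any of the latter is at most $n$ places away from a given occurrence of $f$. Doubling this occurrence repeatedly, we can thus delete them one at a time. Hence $\mu(ef^{2n})>0$ for some unit $e\neq f$.

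Set $P_k=m_{f^k}$. These are polynomials in $f$, with $fP_k=P_{k+1}+P_k+P_{k-1}$ for $k\geqslant1$. By \eqref{eq:rule}, $m_{f^ne}=P_ne$ and $m_{f^{n-1}ef}=P_{n-1}ef$. Using \eqref{eq:mu} and the trace property, we get
\begin{align*}
\langle z_{f^{n-1}ef},z_{f^{n+1}}\rangle-\langle z_{f^ne},z_{f^{n+1}}\rangle&=\sigma\big(eP_{n+1}(fP_{n-1}-P_n)\big)\\
&=\sigma\big(eP_{n+1}(P_{n-1}+P_{n-2})\big)=\mu(ef^{2n})>0 .
\end{align*}
However, $z_{f^{n-1}ef}\leqslant z_{f^ne}$ by Lemma \ref{lem:shift}, a contradiction.
\end{proof}

\begin{prop}\label{prop:vanishing}
We have $z_w=0$ for every word $w$.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{lem:constant} provides a unit $e$ and an integer $\kappa>0$ with $z_{e^{n+1}}=\kappa u_{e^n}$. Set $v=v_e$, $X=u_{e^n}$, $Z=Z_{e^{n+1}}$ and $\beta=\beta_{e^{n+1}}$. There is a polynomial $P$ such that $X=P(e)$ and $\beta=P(t_e)$, so that $v\beta=Xv$ and $d(\beta)=d(X)$. The recursion in the previous proof gives $P(-1)=(-1)^n$.

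By \eqref{eq:Z}, $Z\bar v=\kappa X$. Hence
\[
\langle\bar vZ,\beta\rangle=\langle Z,Xv\rangle=\kappa\qquad\text{and}\qquad d(\bar vZ)=d(Z\bar v)=\kappa\,d(\beta).
\]
Since $\beta$ is irreducible, this forces $\bar vZ=\kappa\beta$. We deduce the following equality in $R$:
\[
(1+e)\,(Z\bar Z)=\kappa\,v\beta\bar Z=\kappa\,Xv\bar Z=\kappa^2X^2 .
\]
Since $R$ is free on $S$, it has a character sending $e$ to $-1$. Applying it gives $0=\kappa^2$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
Let $\CC$ be a rigid C*-tensor category. The following are equivalent:
\begin{enumerate}
\item $R^+(\CC)$ is free to leading order, and its plain letters are Temperley--Lieb.
\item The irreducible objects of $\CC$ can be indexed by the words on a set with involution, with $u_\emptyset=\one$ and $\bar u_w=u_{\bar w}$, in such a way that \eqref{eq:rule} holds for some nonnegative integers $N_{xy}^z$.
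\item $\CC$ is unitarily monoidally equivalent to a generalized free wreath category.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(3)$: By Proposition \ref{prop:vanishing}, $\Psi$ induces a bijection from $\Irr(\WW)$ onto $\Irr(\CC)$. It therefore restricts to an equivalence $\WW\to\CC$.

$(3)\Rightarrow(2)$: This is Proposition \ref{prop:model}.

$(2)\Rightarrow(1)$: Freeness to leading order follows from \eqref{eq:rule} by induction. For a plain letter, \eqref{eq:rule} reduces on alternating words to the Clebsch--Gordan rule, so the endomorphism algebras of the alternating products are the Temperley--Lieb algebras.
\end{proof}

\begin{cor}
If $\Rep(\G)$ satisfies these conditions, then $\G$ is a free product of quantum groups $O_F^+$ and $U_F^+$ and of a quantum group whose representation category is a generalized free wreath category with $S_0=\emptyset$.
\end{cor}

\begin{proof}
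By \cite{B96,B97}, each pair $\{x,\bar x\}$ of plain letters generates some $O_F^+$ or $U_F^+$. Consider these together with the quantum group generated by $S_1$. By \eqref{eq:rule}, the reduced words in their nontrivial irreducible representations are irreducible and pairwise inequivalent. The canonical surjection from the free product of their Hopf algebras is thus injective.
\end{proof}

\begin{rem}
Equation \eqref{eq:BV} is the case where each $x\ast y$ is a letter or zero, that is, where all the $\alpha_x$ are invertible. It makes tensor products of two irreducibles multiplicity free. Consider instead the free wreath product $A_4\wr_\ast S_N^+$ with $N\geqslant4$, whose fusion rules are given in \cite{LT} and correspond to $\DD=\Rep(A_4)$. Its fusion ring is free, but some $N_{xx}^x$ equals $2$. Thus Raum's question, understood as a question on semirings, has a negative answer in general.
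\end{rem}

\section{Partition quantum groups}\label{sec:partitions}

Let $\PP$ be any category of partitions, let $N\geqslant2$ and let $\G$ be the associated quantum group. We write $H(W)$ for the Hopf $*$-algebra generated by the coefficients of a representation $W$. Two representations $W$ and $W'$ \emph{commute} if $H(W)$ and $H(W')$ commute elementwise. For instance, a one-dimensional representation commutes with itself.

\subsection{Crossings and commutation}

Let $p\in\PP$ lie on one line and let $J$ be an interval of its points. Rotating the other points to the upper row gives a partition whose range $E_J$ is a subrepresentation of the tensor product indexed by $J$. It is spanned by the vectors obtained by fixing an index on each block which leaves $J$, and summing over the indices of the blocks contained in $J$.

Assume that the endpoints of $J$ are consecutive points of a block $B$, with colours $x$ and $y$. We then call $J$ a \emph{bracket}, borrowing the word from \cite{MW}. Let $W$ be the representation on $E_{J^\circ}$, where $J^\circ$ is $J$ without its endpoints. If $|B|=2$, then $E_J$ consists of the vectors $\sum_ke_k\otimes\xi\otimes e_k$ with $\xi\in E_{J^\circ}$. If $|B|\geqslant3$, it is spanned by the vectors $e_k\otimes\xi\otimes e_k$.

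A colour is \emph{large} if it occurs in a block of size at least $3$ of a partition in $\PP$. If $x$ is large, we can choose a bracket with $|B|\geqslant3$ beginning with $x$. The partition giving the projection onto $E_J$, once rotated on one line, has two neighbours coloured $\bar x$ and $x$ in a block of size $4$. Hence the vectors $e_k\otimes e_k$ span a subrepresentation $M^x$ of $\bar u^x\otimes u^x$, with coefficients $(u^x_{ik})^*u^x_{ik}$.

\begin{lem}\label{lem:commute}
The representation $W\otimes\bar W$ commutes with $\bar u^x\otimes u^x$ if $|B|=2$, and with $M^x$ if $|B|\geqslant3$.
\end{lem}

\begin{proof}
Set $u=u^x$ and $u'=u^y$. If $|B|=2$, the invariance of $E_J$ means that $\sum_ku_{ik}W_{ab}u'_{jk}=\delta_{ij}W'_{ab}$ for some elements $W'_{ab}$. By unitarity, $u_{ik}W_{ab}=W'_{ab}u'^*_{ik}$ and $W_{ab}u'_{jl}=u_{jl}^*W'_{ab}$. Hence $P=u_{jl}^*u_{ik}$ and $Q=u'_{jl}u'^*_{ik}$ satisfy
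\begin{equation}\label{eq:PQ}
PW_{ab}=W_{ab}Q\qquad\text{and}\qquad P^*W_{ab}=W_{ab}Q^* .
\end{equation}
If $|B|\geqslant3$, invariance gives $u_{ik}W_{ab}u'_{jk}=0$ for $i\neq j$. Since $\sum_iu_{ik}^*u_{ik}=1=\sum_ju'_{jk}u'^*_{jk}$, Equation \eqref{eq:PQ} holds with $P=u_{ik}^*u_{ik}$ and $Q=u'_{ik}u'^*_{ik}$. In both cases, $P$ commutes with $W_{ab}W_{cd}^*$.
\end{proof}

If $p$ has a crossing, then it has a bracket such that $t\geqslant1$ blocks leave $J^\circ$. The group $S_N$ then acts on $W$ as it does on $(\C^N)^{\otimes t}$, so $W\otimes\bar W$ is nontrivial.

\subsection{Subrings of free rings}

In this subsection, we assume that $R(\G)$ embeds into a free ring. The only invertible elements of a free ring are $\pm1$, so every one-dimensional representation of $\G$ is trivial. Adding to $\PP$ all the partitions $p$ for which $T_p$ is an intertwiner does not change $\G$, and we assume that this has been done.

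\begin{lem}\label{lem:bergman}
Let $H_1$ and $H_2$ be Hopf $*$-subalgebras. If a nonconstant element of the fusion ring of $H_1$ commutes with a nonconstant element of that of $H_2$, then $H_1\cap H_2\neq\C$.
\end{lem}

\begin{proof}
Assume that $H_1\cap H_2=\C$. Let $s,s'$ be irreducibles of $H_1$ and $t,t'$ irreducibles of $H_2$. The equality $\langle st,s't'\rangle=\langle\bar s's,t'\bar t\rangle$ shows that the $st$ are pairwise inequivalent irreducibles. The given elements $a$ and $b$ are transcendental, so the products $a^ib^j$ are linearly independent. This contradicts Bergman's theorem.
\end{proof}

If a colour $x$ occurs as a singleton, then $\sum_ke_k$ spans a one-dimensional subrepresentation of $u^x$, which is trivial. We let $u_0^x$ be its orthogonal complement, written in a fixed real orthonormal basis. Otherwise, we set $u_0^x=u^x$. Let $n_x$ be the dimension of $u^x_0$. The determinant of $u_0^x$ on $S_N$ is the sign, so $n_x\geqslant2$. We set $H_x=H(M^x)$ if $x$ is large, and $H_x=H(\bar u_0^x\otimes u_0^x)$ otherwise.

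\begin{lem}\label{lem:minimal}
If $x$ is large, then $N\geqslant4$ and $H_x$ is the Hopf algebra of $S_N^+$. Otherwise, the alternating products of $u_0^x$ and $\bar u_0^x$ have Temperley--Lieb endomorphisms. In both cases, $H_x$ has no Hopf $*$-subalgebra other than $\C$ and itself. It is commutative only if $x$ is not large and $n_x=2$.
\end{lem}

\begin{proof}
Assume that $x$ is large. The space of $M^x$ is the diagonal subalgebra of $M_N(\C)$, so $M^x$ is a magic unitary. Its intertwiners are spanned by partitions, so it generates $S_N$ or $S_N^+$ \cite{BS}. The sign representation excludes $S_N$, and hence also $N\leqslant3$.

Assume now that $x$ is not large, and set $u=u_0^x$ and $n=n_x$. The intertwiners between products of $u$ and $\bar u$ are spanned by pairings acting on $\C^n$. We first prove that if $H_x$ is commutative, then $n=2$ and $H_x$ is the algebra of functions on $PU_2$.

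Indeed, $H_x$ then corresponds to a compact group $K$ with $PO_n\subset K\subset PU_n$. By Bergman's theorem, $R(K)$ embeds into a polynomial algebra in one variable. So $K$ is connected and of rank one, and it has no nontrivial character. Thus $\dim K=3$. Either $n=2$ and $K=PU_2$, or $n=3$ and $K=PO_3$. In the latter case, $u_{ij}^*u_{kl}=V_{ij}V_{kl}$, where $V$ is the standard representation of $PO_3\cong SO_3$. Then $u_{kl}=gV_{kl}$ with $g=\sum_ju_{1j}V_{1j}$. This makes $g$ group-like, so $g=1$ and $u=V$, contradicting the value of the determinant on $S_N$.

If $n=2$, then $H_x$ is commutative because $PU_2^+=PU_2$ \cite{B97}, and the claim on endomorphisms follows. Let $n\geqslant3$, and suppose that $\PP$ contains a crossing pairing with alternating colours $x,\bar x$. After removing pairs of neighbours, take a shortest string. It is a bracket beginning with some $x'\in\{x,\bar x\}$, and $W$ is a full tensor product beginning with $u^{\bar x'}$. Thus $H_{x'}\subset H(W\otimes\bar W)$, and $H_{x'}$ is commutative by Lemma \ref{lem:commute}, a contradiction. So all the alternating pairings are noncrossing.

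In all cases $H_x$ has the fusion rules of $SO_3$ \cite{B99}, which have no nontrivial proper based subring. Finally, $S_N^+$ is not a classical group for $N\geqslant4$.
\end{proof}

\begin{prop}\label{prop:noncrossing}
If $N\geqslant4$, then $\PP$ is noncrossing.
\end{prop}

\begin{proof}
A crossing provides a colour $x$ such that $H_x$ commutes with a nontrivial algebra $H(W\otimes\bar W)$. By Lemmas \ref{lem:bergman} and \ref{lem:minimal}, $H_x$ is contained in the latter, so it is commutative. Then $n_x=2$, and $N\leqslant3$.
\end{proof}

\begin{prop}\label{prop:small}
If $N\leqslant3$, then $\G$ is a free product of copies of $O_n^+$ and $U_n^+$ with $2\leqslant n\leqslant N$.
\end{prop}

\begin{proof}
There is no large colour. If two colours are joined by a string and one of them occurs as a singleton, then so does the other. Hence the fixed vectors of the products of the $u_0^x$ are spanned by the vectors $\xi_p$ associated to the pairings $p\in\PP$ on the spaces $\C^{n_x}$.

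Let $\G'$ be the free product having one factor for each pair of matrices $\{u_0^x,\bar u_0^x\}$, the factor being $O_{n_x}^+$ if they are equal and $U_{n_x}^+$ otherwise. Then $\G\subset\G'$. We prove by induction on the number of points that every $\xi_p$ is fixed by $\G'$, which gives $\G=\G'$.

If $p$ joins two neighbours coloured $x$ and $y$, then $\sum_ke_k\otimes e_k$ spans a one-dimensional subrepresentation of $u^x\otimes u^y$. It is trivial, so $u^y=\bar u^x$, and we conclude by removing this pair.

Otherwise, a shortest string is a bracket $J$ with colours $x,y_1,\dots,y_k,y$, where $k\geqslant1$ and $W=u^{y_1}\otimes\dots\otimes u^{y_k}$. We claim that these colours alternate, in the sense that consecutive representations are conjugate.

The algebra $H_x$ commutes with $H(W\otimes\bar W)$, which contains $H_{\bar y_1}$. By Lemmas \ref{lem:bergman} and \ref{lem:minimal}, $H_x=H_{\bar y_1}$ is commutative, so that $n_x=n_{y_1}=2$. Moreover, $\bar u_0^xu_0^x$ and $u_0^{y_1}\bar u_0^{y_1}$ are equivalent, so $\End(u_0^x\otimes u_0^{y_1})$ has dimension $2$. It is spanned by pairings. It does not contain the flip, since the antisymmetric tensors would form a nontrivial one-dimensional representation. So it contains the projection onto $\sum_ie_i\otimes e_i$, and $u^{y_1}=\bar u^x$.

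Assume that $y_1,\dots,y_j$ alternate, with $j<k$. Set $a=u_0^{y_1}\cdots u_0^{y_j}$ and $b=u_0^{y_{j+1}}\bar u_0^{y_{j+1}}$. By Bergman's theorem, the fusion ring of $H(W\otimes\bar W)$ is commutative, so $a\bar a$ commutes with $ab\bar a$. Since $R(\G)$ is a domain, $b$ commutes with $\bar aa$, which lies in the fusion ring of $H_{y_j}$. Hence $H_{\bar y_{j+1}}=H_{y_j}$, and $u^{y_{j+1}}=\bar u^{y_j}$ as before. The mirror image of the first step gives $u^y=\bar u^{y_k}$, which proves the claim.

Let $\Pi$ be the projection onto the vectors $\sum_ie_i\otimes\xi\otimes e_i$ in the product of the representations $u_0$ indexed by $J$. It is an intertwiner and it fixes $\xi_p$. By Lemma \ref{lem:minimal}, it is a combination of Temperley--Lieb diagrams. The vector $e_1\otimes e_2\otimes e_1\otimes\cdots$ is killed by all these diagrams except the identity, and it is not in the range of $\Pi$. So the coefficient of the identity is zero. Therefore $\xi_p=\Pi\xi_p$ is a sum of images of shorter fixed vectors under intertwiners of $\G'$, and the induction hypothesis applies.
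\end{proof}

\subsection{Characterization of free fusion rings}

\begin{thm}\label{thm:partitions}
Let $\PP$ be any category of partitions on any set of colours, let $N\geqslant2$ and let $\G$ be the associated quantum group. The following are equivalent:
\begin{enumerate}
\item $R(\G)$ embeds into a free ring.
\item $R(\G)$ is a free ring.
\item The fusion semiring of $\G$ is free.
\end{enumerate}
If $N\leqslant3$, they hold if and only if $\G$ is a free product of copies of $O_n^+$ and $U_n^+$ with $2\leqslant n\leqslant N$. If $N\geqslant4$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\PP$ is noncrossing and block-stable.
\item No two nontrivial irreducible representations of $\G$, distinct or not, commute.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. For $N\leqslant3$, we conclude by Proposition \ref{prop:small}, since the free products in question have free fusion semirings. Let $N\geqslant4$.

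$(1)\Rightarrow(4)\Rightarrow(3)$: Under $(1)$, the category $\PP$ is noncrossing by Proposition \ref{prop:noncrossing}, and there is no nontrivial one-dimensional representation. Both implications thus follow from Theorem \ref{thm:freslon}.

$(5)\Rightarrow(4)$: There is no nontrivial one-dimensional representation, and there is no crossing by Lemma \ref{lem:commute}. Theorem \ref{thm:freslon} applies again.

$(4)\Rightarrow(5)$: Since $(1)$ holds, two commuting nontrivial representations would give, by Lemma \ref{lem:bergman}, a nontrivial commutative Hopf $*$-subalgebra. Its image in the Hopf algebra of $S_N^+\subset\G$ is commutative, hence equal to $\C$. However, by \cite[Sec 3 and 5]{F14} and \cite{F17}, a nontrivial irreducible representation of $\G$ comes from a projective partition with at least one through-block. Its restriction to $S_N^+$ contains the irreducible representation of $S_N^+$ given by the same partition, which is nontrivial. This is a contradiction.
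\end{proof}

\end{document}
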